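# Fraudulent algorithms on singular landscapes: exact threshold, convergence, and selection of minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diffusion $dX=-\beta\nabla U\,dt+\sqrt{2U}\,dB$ is a global minimization algorithm for a function with $\min U=0$, and a model of stochastic gradient descent in the interpolation regime. Its sharp convergence threshold was known for isolated nondegenerate minimizers. We classify its long-time behaviour for every real $\beta$ and every subanalytic $U$ with Lipschitz square root on a compact manifold. This includes all real-analytic objectives and box-constrained ReLU networks. The process is either recurrent or converges almost surely to a single global minimizer. An explicit volume test decides which, and gives the support of the limit. The threshold is a rational invariant of the singularities, and it is not determined by the real log canonical threshold. At the threshold, convergence holds exactly when a multiplicity is at least three.

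## 1. Introduction

Let $M$ be a compact connected Riemannian manifold of dimension $m$, with volume $dx$. Let $U\ge0$ have nonempty zero set $Z$. For $\beta\in\mathbb R$, let $X$ be the diffusion with generator
$$L=U\Delta-\beta\langle\nabla U,\nabla\,\cdot\,\rangle .$$
Miclo calls this algorithm *fraudulent*, because it uses the minimal value of $U$. The two basic questions are for which $\beta$ it converges to a global minimizer, and which minimizers it selects.

### Previous results

Miclo [2] proved almost sure convergence for Morse functions and large $\beta$. For isolated nondegenerate minimizers and $m\ge2$, Benaïm and Miclo [1] found the sharp threshold $m/2-1$. They proved exponential convergence above it and exponential ergodicity below it. They asked whether the critical process is transient or null recurrent.

In over-parametrized learning, minimizers are not isolated and $Z$ is often singular. The following results apply beyond isolated minimizers.

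- Wojtowytsch [3] studied this equation on $\mathbb R^m$ with a nondegenerate manifold of minimizers. He determined when the invariant density is integrable and showed that it favours flat minima. He anticipated exponential convergence for small noise.
- Lugosi and Nualart [4] allow more general noise. They prove convergence with positive probability from a good initial point, under a local condition of Polyak–Łojasiewicz type. They conjecture that almost sure convergence from arbitrary initial points holds in many cases.
- Dereich and Kassing [5] prove convergence to a critical point of an analytic function when the noise is $O(t^{-\sigma})$ with $\sigma>1$. No such bound is available in advance here.
- For state-independent noise, singular zero sets are studied in [6, 7]. The central invariant in that setting is the real log canonical threshold of singular learning theory [8].

To my knowledge, almost sure convergence of $X$ was not known for general analytic $U$, even for large $\beta$. The usual Lyapunov argument fails already for $U=x_1^2+x_2^4$: for every $\beta$, one has $L\log U\to2$ as $x\to0$ along $x_1=0$.

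### New results

By Whitney's theorem we may regard $M$ as a real-analytic submanifold of a Euclidean space, carrying an arbitrary smooth metric. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. Our hypothesis is:

**(H)** $\sqrt U$ is Lipschitz, and $U\asymp U_0$ for some continuous subanalytic function $U_0$.

Every nonnegative $C^2$ function on $M$ has a Lipschitz square root. So (H) holds for all analytic $U$, and in the setting of [1]. It also covers the square loss of an interpolating network with ReLU or analytic activations whose weights lie in a box. Indeed, even reflection extends the loss to a flat torus, and folding $X$ back gives the algorithm reflected at the faces of the box.

Fix a connected component $N$ of $\{U>0\}$, so that $\emptyset\ne\partial N\subset Z$. Put
$$d\mu=\mathbf 1_NU^{-\beta}dx,\qquad d\nu=\mathbf 1_NU^{-1-\beta}dx,\qquad \lambda=\sup\Big\{s:\int_NU^{-s}dx<\infty\Big\}.$$
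The number $\lambda$ is the real log canonical threshold. For $0\le j\le m-1$, with the convention $1/\infty=0$, let
$$W_j=\Big\{p\in\partial N:\ \int_0^1\frac{r^{j+1}\,dr}{\mu(B(p,r))}<\infty\Big\}.$$
Let $\mathcal H^j$ be Hausdorff measure. Define $\Sigma_\beta$ as the set of points $p$ such that every neighbourhood $O$ of $p$ satisfies $\mathcal H^j(W_j\cap O)>0$ for some $j$.

**Theorem 1 (classification).** Assume (H). Let $\beta\in\mathbb R$ and $X_0=x\in N$.

1. If $\Sigma_\beta\neq\emptyset$, then $X_t$ converges almost surely to a point $X_\infty\in Z$, and the law of $X_\infty$ has support exactly $\Sigma_\beta$. Moreover, for some $\delta,\varepsilon>0$,
$$\int_0^\infty U(X_t)^{1-\delta}dt<\infty\ \text{ a.s.},\qquad t^{1+\varepsilon}U(X_t)\to0\ \text{ in probability}.$$
2. If $\Sigma_\beta=\emptyset$, then $X$ is Harris recurrent on $N$. If $\beta<\lambda-1$, its law converges in total variation to $\nu/\nu(N)$. Otherwise it is null recurrent.

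Section 3 constructs, independently of $\beta$, a stratification of $\partial N$ and *adapted charts* on resolutions of $U$. In such a chart, $U$, the Jacobian, and the distance to the stratum are comparable to monomials $|y^k|$, $|y^h|$ and $|y^n|$, respectively. Only finitely many exponents occur.

**Theorem 2 (threshold and critical case).** Assume (H). With minima taken over all adapted charts and all $i$ with $k_i>0$, put
$$\beta_c=\min\frac{h_i+1-2n_i}{k_i};\qquad\text{for comparison,}\quad \lambda=\min\frac{h_i+1}{k_i}.$$
Let $\kappa$ be the largest number of indices in a single chart that attain $\beta_c$. Then $\lambda-1\le\beta_c<\lambda$, and:

| Parameter | Behaviour of $X$ |
|---|---|
| $\beta<\lambda-1$ | positive recurrent |
| $\lambda-1\le\beta<\beta_c$ | null recurrent |
| $\beta=\beta_c$ and $\kappa\le2$ | null recurrent |
| $\beta=\beta_c$ and $\kappa\ge3$ | converges a.s. to a global minimizer |
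| $\beta>\beta_c$ | converges a.s. to a global minimizer |

The set $\Sigma_\beta$ is compact and subanalytic. It increases with $\beta$ and changes only at finitely many rational values of $\beta$.

**Corollary 3.** Assume (H) and $m\ge2$, and let $c=m-\dim Z$. If $\beta\ge0$ and $\beta>c/2-1$, then from every starting point outside $Z$, the process converges almost surely to a global minimizer. If $\beta>m/2-1$, then $\Sigma_\beta=\partial N$.

For example, take a square loss with $q\ge2$ residuals. Suppose the residual map is a $C^1$ submersion near just one zero. Then $c\le q$, so $\beta>q/2-1$ suffices, whatever the number of parameters and whatever the other singularities.

Call $p\in Z$ a *Morse–Bott point* of codimension $c$ if, near $p$, the function $U$ is smooth, $Z$ is a submanifold of codimension $c$, and the normal Hessian $A_p$ is positive definite.

**Corollary 4 (exact rate).** In case 1 of Theorem 1, almost surely on the event that $X_\infty$ is a Morse–Bott point of codimension $c\ge2$,
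$$\lim_{t\to\infty}\frac{\log U(X_t)}t=-(2\beta+2-c)\,\Lambda(A_{X_\infty})<0,\qquad 
\Lambda(A)=\frac{\int_{S^{c-1}}\langle\theta,A\theta\rangle^{-\beta}d\theta}{\int_{S^{c-1}}\langle\theta,A\theta\rangle^{-1-\beta}d\theta}.$$

For $c=m$, this shows that the upper bound of [1] is the exact exponent.

### Three examples

**(a) The question of Benaïm and Miclo.** Let $U\asymp\operatorname{dist}(\cdot,Z)^{2K}$, where $K\geq1$ is an integer and $Z$ is an analytic submanifold of codimension $c\ge2$. For $p\in Z$, we have $\mu(B(p,r))\asymp r^{m-2K\beta}$ if $2K\beta<c$, and this measure is infinite otherwise.

So $X$ converges if and only if $\beta>\frac{c-2}{2K}$. It is null recurrent exactly when $\frac c{2K}-1\le\beta\le\frac{c-2}{2K}$. Taking $K=1$ and $c=m$, **the critical process of [1] is null recurrent.** Also, $(c,K)=(2,1)$ and $(4,2)$ give the same $\lambda$ but different $\beta_c$.

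**(b) Convergence at the threshold.** Let $m=4$, and let $U\asymp x_1^2x_2^2+|x|^6$ near its only zero. By scaling,
$$\mu(r/2<|x|<r)\asymp r^{4-4\beta}\int_{1/2<|x|<1}(|x_1x_2|+r)^{-2\beta}dx .$$
Thus $\mu(B(0,r))\asymp r^{4-4\beta}$ for $\beta<1/2$, and $\mu(B(0,r))\asymp r^2\log^2(1/r)$ for $\beta=1/2$. Hence $\beta_c=1/2$, and the critical process converges.

**(c) Equilibrium measures can predict the wrong minimizer.** Let $m\ge3$ and $Z=\{p\}\sqcup\Gamma$, where $\Gamma$ is a closed analytic curve. Suppose $U\asymp\operatorname{dist}(\cdot,\Gamma)^2$ near $\Gamma$, and $U\asymp|x'|^2+|x''|^6$ near $p$, with $(x',x'')\in\mathbb R^{m-2}\times\mathbb R^2$.

The volume of $\{U<s\}$ is of order $s^{m/2-2/3}$ near $p$ and $s^{m/2-1/2}$ near $\Gamma$. So low-temperature Gibbs measures concentrate at $p$, and so do the stationary laws of $X$ as $\beta\uparrow\lambda-1$.

Now let $m/2-3/2<\beta<m/2-1$. The computation in (a) gives $\Gamma\subset\Sigma_\beta$. Since $U\ge C^{-1}|x'|^2$, we have $\mu(B(p,r))\le Cr^{m-2\beta}$, so $p\notin\Sigma_\beta$. The algorithm therefore converges almost surely to a point of $\Gamma$.

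### Method

The main step shows that transience alone forces convergence to a point. Resolution of singularities gives a Hardy inequality, and this inequality makes $\int_0^\infty U(X_t)\,dt$ finite. A Gaussian estimate then shows that the path is Hölder continuous in the clock $\int_0^tU(X_s)\,ds$, up to its endpoint. The limit is located by capacity estimates on each stratum. The condition $\kappa\ge3$ comes from the transience of $\mathbb R^3$, in logarithmic coordinates on the resolution.

The time change appears in [17], and Pliakis [13] used resolution to prove other Hardy inequalities. The sets $W_j$ and the cutoffs in Lemma 12 are modelled on classical volume tests for recurrence [12].

## 2. Standard facts about the diffusion

Write
$$\mathcal E(f,g)=\int\langle\nabla f,\nabla g\rangle\, d\mu,\qquad \mathcal E_1(f,g)=\mathcal E(f,g)+\int fg\,d\mu,$$
and abbreviate $\mathcal E(f,f)$ to $\mathcal E(f)$. Let $\mathcal F$ be the $\mathcal E_1$-closure of $C_c^\infty(N)$.

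Since $Lf=U^{1+\beta}\operatorname{div}(U^{-\beta}\nabla f)$, the process $X$ is the minimal diffusion associated with $\mathcal E$ on $L^2(\nu)$. This defines $X$ when $U$ is not smooth. The weights are positive and locally Lipschitz in $N$. So $X$ can start at every point of $N$, solves the martingale problem for $L$, and has a strictly positive transition density.

The process does not reach $Z$ in finite time. To see this, take a Whitney–Stein regularized distance $\varrho\asymp\operatorname{dist}(\cdot,Z)$, with $|\nabla\varrho|\le C$ and $|\nabla^2\varrho|\le C/\varrho$. We have $U\le C\varrho^2$ and $|\nabla U|\le C\varrho$. Hence $\log\varrho(X_t)$ has bounded drift and bounded diffusion coefficient, and cannot explode.

Positivity of the density has a consequence that we use repeatedly: *a shift-invariant event that is null from one starting point is null from all starting points.*

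Define $Y$ by $X_t=Y_{\int_0^tU(X_s)ds}$. Its lifetime is $\zeta=\int_0^\infty U(X_s)ds$. It is the diffusion associated with $(\mathcal E,\mathcal F)$ on $L^2(\mu)$. Fix smooth domains $D_l\Subset N$ increasing to $N$, and let $\tau_l\uparrow\zeta$ be the exit times of $Y$ from them.

Exactly one of the following holds [11, §§1.5, 1.6, 4.7].

- **Recurrence.** There are $f_l\in C_c^\infty(N)$ with $f_l\to1$ a.e. and $\mathcal E(f_l)\to0$. Then $X$ is Harris recurrent, with invariant measure $\nu$. If $\nu$ is finite, positivity of the density gives convergence in total variation.
- **Transience.** There is a function $g>0$ with $\int|f|g\,d\mu\le\mathcal E(f)^{1/2}$ on $\mathcal F$. Combined with the Poincaré inequality on $D_l$, this gives, for each compact $K\subset N$,
$$\int_Kf^2d\mu\le C_K\,\mathcal E(f),\qquad f\in\mathcal F.\tag{1}$$

## 3. Monomial charts

We use the basic properties of subanalytic sets [9] and three theorems.

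- *Uniformization* [9, Theorem 0.1]. A compact subanalytic set is the image, under an analytic map, of a compact analytic manifold of the same dimension.
- *Finiteness* [9, Theorem 3.14]. The fibres of an analytic map on a compact analytic manifold have a uniformly bounded number of connected components.
- *Hironaka's resolution* [10, Theorem 1.10 and the sentence after it]. A locally principal ideal on a compact analytic manifold, nonzero on each component, can be made normal crossings by finitely many blow-ups. The same can be arranged for its product with the Jacobian of these blow-ups.

**Lemma 5.** Let $F\subset\partial N$ be nonempty, compact and subanalytic, and let $\rho$ be the Euclidean distance to $F$. There are a compact analytic $m$-manifold $\tilde M$ and an analytic map $\pi:\tilde M\to M$, with image $\overline N$ and Jacobian $J$, such that
$$\int_Nf\,dx\asymp\int_{\tilde M}(f\circ\pi)\,|J|\qquad\text{uniformly over Borel }f\ge0.\tag{2}$$
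Moreover, $\tilde M$ is covered by the interiors of finitely many coordinate cubes $[-1,1]^m$, on each of which
$$U\circ\pi\asymp|y^k|,\qquad |J|\asymp|y^h|,\qquad\rho\circ\pi\asymp|y^n|$$
for some multi-indices $k,h,n$.

*Proof.* Uniformize the graph of $(U_0,\rho)$ over $\overline N$. This gives an analytic map $\pi$ onto $\overline N$ such that $U_0\circ\pi$ and $\rho\circ\pi$ are analytic.

Discard the components on which $\pi$ has rank less than $m$ everywhere. Their images are null, so the remaining compact image is still $\overline N$. Since $\partial N$ is null, neither $U_0\circ\pi$ nor $\rho\circ\pi$ vanishes identically on a remaining component.

Now resolve the ideal generated by $J\cdot(U_0\circ\pi)\cdot(\rho\circ\pi)$, and compose the maps. Each factor of a monomial times a unit is again a monomial times a unit, which gives the cubes.

By Sard's theorem and finiteness, almost every point of $N$ has between $1$ and $C$ preimages. The area formula gives (2). ∎

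Since $U\le C\rho^2$, we have $k_i\ge2n_i$. Put
$$a_i=h_i+1-\beta k_i .$$
Under (2), $\mu$ corresponds to the measure $\prod_i|y_i|^{a_i-1}dy$. We record three facts.

- If $k_i=0$, then $n_i=0$ and $a_i\ge1$.
- If $k_i>0$ and $f\in C_c^\infty(N)$, then $f\circ\pi$ vanishes near $\{y_i=0\}$.
- Points with all $y_i\ne0$ are mapped into $N$.

**Lemma 6 (adapted charts).** There is a partition $\partial N=S_0\sqcup\dots\sqcup S_{m-1}$ into subanalytic sets, where $S_j$ is empty or an analytic submanifold of dimension $j$. For each nonempty $S_j$ there is a map $\pi=\pi_j$ as in Lemma 5 with the following property.

Let $p\in S_j$. Fix analytic coordinates $(u,v)\in\mathbb R^j\times\mathbb R^{m-j}$ centred at $p$ in which $S_j=\{v=0\}$. Then every point of $\pi^{-1}(p)$ is the centre of arbitrarily small coordinate boxes $[-\epsilon,\epsilon]^j\times[-1,1]^{m-j}$ on which $\pi(u,y)=(u,v(u,y))$ and
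$$U\circ\pi\asymp|y^k|,\qquad|J|\asymp|y^h|,\qquad|v|\asymp|y^n|,\qquad|y_i\,\partial_{y_i}v|\le C|y^n|.\tag{3}$$
Only finitely many exponents occur.

*Proof.* Start with $F_{m-1}=\partial N$. Given a nonempty compact subanalytic set $F_j$ of dimension at most $j$, apply Lemma 5 to it.

Let $R_j$ be the set of points near which $F_j$ is a $j$-dimensional analytic submanifold. Then $F_j\setminus R_j$ is subanalytic of dimension less than $j$ [9, §7].

In each of the finitely many cubes, consider the coordinate subspaces $E=\{y_i=0,\ i\in I\}$ with $\pi(E)\subset F_j$. Let $C_E\subset E$ be the compact semianalytic set where $\pi|_E$ has rank less than $j$. By Sard's theorem, $\pi(C_E)\cap R_j$ is null in $R_j$. So the subanalytic set $\pi(C_E)$ has dimension less than $j$. Put
$$F_{j-1}=(F_j\setminus R_j)\cup\bigcup_E\pi(C_E),\qquad S_j=F_j\setminus F_{j-1}.$$
The set $F_{j-1}$ is compact and subanalytic of dimension less than $j$. Continue until it is empty.

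Let $p\in S_j$ and $\tilde p\in\pi^{-1}(p)$. Choose a cube containing $\tilde p$ in its interior, and let $I=\{i:y_i(\tilde p)=0\}$. Some $i\in I$ has $n_i>0$, so the corresponding subspace $E$ is mapped into $F_j$. By construction, $u\circ\pi|_E$ is a submersion at $\tilde p$.

Therefore $u\circ\pi$ and $(y_i)_{i\in I}$ can be completed to a coordinate system centred at $\tilde p$. The old coordinates $y_i$ with $i\notin I$ are units at $\tilde p$. Give the added coordinates exponent zero, restrict to a small box, and rescale $y$. Since $\rho\asymp|v|$ near $p$, the first three estimates in (3) hold.

Finally, $v$ is analytic and $|v|\le C|y^n|$. So $v=y^n\tilde v$ with $\tilde v$ analytic, which gives the last estimate. ∎

We call the boxes so constructed the *adapted charts at $p$*. Such a chart is *attracting* if at least one of the following holds:

- **(A1)** $a_i\le0$ for some $i$;
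- **(A2)** $a_i<2n_i$ for some $i$;
- **(A3)** $a_i=2n_i>0$ for at least three indices $i$.

**Lemma 7.** A point $p\in S_j$ belongs to $W_j$ if and only if some adapted chart at $p$ is attracting. The set $S_j\cap W_j$ is open and closed in $S_j$. If $p\in S_j\setminus W_j$, then $p$ has a neighbourhood $O$ such that, for small $r$,
$$\mu(O\cap\{|v|<r\})\le Cr^2\log(1/r).\tag{4}$$

*Proof.* For an adapted chart put
$$I(r)=\int_{(0,1)^{m-j}}\mathbf 1_{\{y^n<r\}}\prod_iy_i^{a_i-1}\,dy.$$
Under (A1), $I\equiv\infty$. Otherwise, after normalization, the variables $-\log y_i$ are independent exponentials of rates $a_i$. The tail of $-\sum_i n_i\log y_i$ then gives
$$I(r)\asymp r^D\log^{b-1}(1/r),\qquad D=\min_{n_i>0}a_i/n_i,$$
where $b$ is the number of indices attaining $D$.

So $\int_0 r\,dr/I(r)$ converges exactly when $I\equiv\infty$, or $D<2$, or $D=2$ and $b\ge3$. These are exactly the attracting charts. For all other charts, $I(r)\le Cr^2\log(1/r)$.

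The interiors of finitely many adapted charts cover the compact fibre $\pi^{-1}(p)$. Hence they cover $\pi^{-1}(O)$ for some neighbourhood $O$ of $p$. Any prescribed adapted chart at $p$ may be included. Sum over these charts. By (2) and (3), for every $p'\in S_j$ near $p$ and small $r$,
$$\mu(B(p',r))\asymp r^j\sum I(r),\qquad \mu(O\cap\{|v|<r\})\le C\sum I(r).$$
The sum is comparable to its dominant term, and all three claims follow. ∎

## 4. Transience forces convergence to a point

**Lemma 8 (Hardy inequality).** If $X$ is transient, there is $\delta\in(0,1)$ such that
$$\int f^2U^{-2\delta}d\mu\le C\,\mathcal E(f),\qquad f\in\mathcal F.\tag{5}$$

*Proof.* Let $a\in\mathbb R$ and $g\in C^1[0,1]$. Assume that $a\ge1$, or that $g$ vanishes near $0$. Choose $b\in[a-1,a-\frac12]$ with $b\ne0$. Integration by parts gives
$$b\int_0^1g^2y^{b-1}dy=g(1)^2-2\int_0^1gg'y^bdy .$$
By Cauchy–Schwarz, $\int g^2y^{b-1}\le Cg(1)^2+C\int g'^2y^{b+1}$. Also $g(1)^2\le C\int_{1/2}^1(g^2+g'^2)$. Hence
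$$\int_0^1g^2y^{-1/2}\,y^{a-1}dy\le C\int_0^1g'^2\,y^{a-1}dy+C\int_{1/2}^1g^2\,y^{a-1}dy.\tag{6}$$

Now let $f\in C_c^\infty(N)$, and use Lemma 5 with $F=\partial N$. On one orthant $[0,1]^m$ of one cube, put $g=f\circ\pi$ and $d\omega=\prod y_i^{a_i-1}dy$. Inequality (6) applies in every variable.

Apply it first in $y_i$. Then apply it to the remainder term in each other variable in turn, dropping the factor $y^{-1/2}\ge1$. This gives
$$\int g^2y_i^{-1/2}d\omega\le C\int|\nabla g|^2d\omega+C\int_{[1/2,1]^m}g^2d\omega .$$
We have $|\nabla g|\le C|\nabla f|\circ\pi$, and $\pi([1/2,1]^m)$ is a compact subset of $N$. By (1) and (2), the right side is at most $C\mathcal E(f)$.

Choose $\delta$ so that $4\delta\sum_ik_i\le1$ in every cube. Then $(U\circ\pi)^{-2\delta}\le C\sum_iy_i^{-1/2}$. Summing over indices, orthants and cubes proves (5) on $C_c^\infty(N)$. Fatou's lemma extends it to $\mathcal F$. ∎

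**Proposition 9.** If $X$ is transient, then from every starting point it converges almost surely to a point $X_\infty\in\partial N$. Moreover $\zeta<\infty$ almost surely, and both estimates of Theorem 1(1) hold.

*Proof.* **Step 1: an $L^1$ form of (5).** Choose $\alpha\in(1,2)$ so close to $1$ that
$$\alpha(\beta+\delta)\le\beta+2\delta,\qquad\alpha(1-\delta)<1.$$
For $0\le g\in\mathcal F$ and $\epsilon>0$, put
$$H(g)=\int g^\alpha U^{-2\delta}d\mu,\qquad T_\epsilon g=(g+\epsilon)^{\alpha-1}-\epsilon^{\alpha-1}\le g^{\alpha-1}.$$
By the chain rule,
$$\mathcal E(g,T_\epsilon g)=\tfrac{4(\alpha-1)}{\alpha^2}\,\mathcal E\big((g+\epsilon)^{\alpha/2}-\epsilon^{\alpha/2}\big).$$
Hölder's inequality for the finite measure $dx$ gives the first inequality below. The second follows from (5) and Fatou's lemma.
$$\Big(\int gU^{-\delta}d\mu\Big)^\alpha\le CH(g)\le C'\sup_{\epsilon>0}\mathcal E(g,T_\epsilon g).\tag{7}$$

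**Step 2: finite cumulative loss.** Let $\phi\in C_c(N)$ be a probability density for $\mu$, and put $g_l(x)=\mathbb E_x\int_0^{\tau_l}\phi(Y_s)ds$. Then $g_l\in H_0^1(D_l)$, and $\mathcal E(g_l,f)=\int\phi f\,d\mu$ for $f\in H_0^1(D_l)$. By (7) and Hölder's inequality,
$$H(g_l)\le C\int\phi\,g_l^{\alpha-1}d\mu\le C'H(g_l)^{1-1/\alpha}.$$
Each $H(g_l)$ is finite, so the sequence is bounded. Symmetry of the Green operator and (7) now give
$$\mathbb E_{\phi\mu}\int_0^\zeta U(Y_s)^{-\delta}ds=\lim_l\int g_lU^{-\delta}d\mu<\infty .$$
Thus, almost surely,
$$\int_0^\infty U(X_t)^{1-\delta}dt=\int_0^\zeta U(Y_s)^{-\delta}ds<\infty,\qquad\text{and so }\zeta<\infty.\tag{8}$$
This event is shift-invariant, so it holds almost surely from every starting point.

**Step 3: continuity up to the lifetime.** Let $\psi\in C^\infty(M)$ satisfy $|\nabla\psi|\le1$, and let $Q_t$ be the semigroup of $Y$. We use the Davies–Gaffney bound [14]:
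$$\|e^{-\xi\psi}Q_te^{\xi\psi}\|_{L^2(\mu)\to L^2(\mu)}\le e^{\xi^2t},\qquad\xi\in\mathbb R.$$
It follows from Grönwall's lemma and the inequality $\mathcal E(f,e^{-2\xi\psi}f)\ge-\xi^2\int e^{-2\xi\psi}f^2d\mu$.

Put $\gamma=|\beta|+1$ and $w=U^\gamma$, so that $w\in L^2(\mu)$. Then
$$\int w(x)\,\mathbb E_x\big[w(Y_t)e^{\xi(\psi(Y_t)-\psi(x))};\,t<\zeta\big]\,\mu(dx)\le e^{\xi^2t}\|w\|_2^2 .$$
Average over a centred Gaussian $\xi$ of variance $1/(4t)$:
$$\int w(x)\,\mathbb E_x\big[w(Y_t)e^{(\psi(Y_t)-\psi(x))^2/(8t)};\,t<\zeta\big]\,\mu(dx)\le\sqrt2\,\|w\|_2^2 .\tag{9}$$

Start $Y$ with law $\phi\mu$. At every time its law on $N$ is at most $\|\phi\|_\infty\,\mu$. Put
$$R(s,t)=\frac{(\psi(Y_t)-\psi(Y_s))^2}{8|t-s|}.$$
By (9) and the Markov property, $w(Y_s)w(Y_t)e^{R(s,t)}\mathbf 1_{\{s,t<\zeta\}}$ has expectation bounded uniformly in $s\ne t$. Integrate over $[0,T]^2$ for each integer $T$, and use $\zeta<\infty$. Almost surely,
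$$\iint_{[0,\zeta)^2}w(Y_s)w(Y_t)e^{R(s,t)}ds\,dt<\infty .$$

With $\theta=\delta/(\gamma+\delta)$ we have
$$e^{\theta R(s,t)}=\big(w(Y_s)w(Y_t)e^{R(s,t)}\big)^\theta\big(U(Y_s)^{-\delta}U(Y_t)^{-\delta}\big)^{1-\theta}.$$
By Hölder's inequality and (8), $e^{\theta R}$ is almost surely integrable on $[0,\zeta)^2$. Hence so is $R^4$.

The Garsia–Rodemich–Rumsey inequality [15] states that a continuous function $F$ on an interval $I$ satisfies
$$|F(t)-F(s)|^8\le C|t-s|^2\iint_{I^2}\frac{|F(t')-F(s')|^8}{|t'-s'|^4}ds'dt',$$
with a universal constant $C$. So $\psi(Y)$ is uniformly $\frac14$-Hölder on the bounded interval $[0,\zeta)$, and it has a limit at $\zeta$.

Take for $\psi$ suitable multiples of the ambient coordinate functions. Then $Y$ converges, and hence so does $X$. Shift invariance extends this to every starting point. By (8), the limit lies in $\partial N$.

**Step 4: the rate.** The semigroup $P_t$ of $X$ is Markov and $\nu$-symmetric. By Stein's analyticity theorem [16, Chapter III], $\|LP_t\|_{L^\alpha(\nu)\to L^\alpha(\nu)}\le C/t$.

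Let $\phi\in C_c(N)$ now be a probability density for $\nu$, and put $g=P_t\phi$. Then $g\in\mathcal F$, because $\mu\le C\nu$. Also
$$\mathcal E(g,T_\epsilon g)=-\int Lg\;T_\epsilon g\,d\nu\le\|Lg\|_{L^\alpha(\nu)}\|g\|_{L^\alpha(\nu)}^{\alpha-1}\le C/t .$$
By (7),
$$\mathbb E_{\phi\nu}\,U(X_t)^{1-\delta}=\int gU^{-\delta}d\mu\le Ct^{-1/\alpha}.$$
Choose $\varepsilon>0$ with $\alpha(1-\delta)(1+\varepsilon)<1$. Markov's inequality gives $t^{1+\varepsilon}U(X_t)\to0$ in probability under $\mathbb P_{\phi\nu}$. From any starting point, the law of $X_1$ is a total variation limit of such laws $\phi\nu$. So the same convergence holds from that point. ∎

## 5. Which minimizers are reached

**Lemma 10.** Suppose an adapted chart at $p$ satisfies (A3), or has an index $i$ with $k_i>0$ and $a_i<2\max(n_i,1)$. (Every attracting chart is of this kind.) Then for every neighbourhood $O$ of $p$ there is a set $B\subset O\cap N$ with $\mu(B)>0$ and
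$$\int_Bf^2d\mu\le C\int_{O}|\nabla f|^2d\mu,\qquad f\in\mathcal F.\tag{10}$$
In particular, $X$ is transient.

*Proof.* Shrink the chart so that its image lies in $O$, and work where all $y_i>0$. Let $B$ be the image of $Q=[-\epsilon,\epsilon]^j\times[\frac12,1]^{m-j}$. By density and (2), it suffices to take $f\in C_c^\infty(N)$, put $g=f\circ\pi$, and bound $\int_Qg^2$ by the right side of (10).

Suppose first that $k_1>0$ and $a_1<2n'$, where $n'=\max(n_1,1)$. Restrict the other $y_i$ to $[\frac12,1]$. By (3) and smoothness of $\pi$, we have $|\partial_{y_1}\pi|\le Cy_1^{n'-1}$. Therefore
$$\int|\partial_{y_1}g|^2\,y_1^{\sigma}\,du\,dy\le C\int_O|\nabla f|^2d\mu,\qquad\sigma=a_1+1-2n'<1 .$$
The function $g$ vanishes at $y_1=0$, so
$$g^2\le\int_0^1y_1^{-\sigma}dy_1\int_0^1|\partial_{y_1}g|^2y_1^\sigma\, dy_1 .$$
Integrating over $Q$ gives the bound.

Suppose next that $a_i=2n_i>0$ for $i=1,2,3$. Restrict the remaining coordinates $y'$ to $[\frac12,1]$, and put $s_i=-\log y_i$ for $i\le3$. By (3),
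$$|\nabla_sg|^2\le C\,(|\nabla f|^2\circ\pi)\prod_{i\le3}y_i^{2n_i},\qquad\text{while}\qquad\prod_{i\le3}y_i^{a_i-1}dy_i=\prod_{i\le3}y_i^{2n_i}\,ds .$$
Hence
$$\int|\nabla_sg|^2\,ds\,dy'\,du\le C\int_O|\nabla f|^2d\mu .$$
Since $k_1,k_2,k_3>0$, the function $g$ has bounded support in $s\in[0,\infty)^3$. Extend it evenly to $\mathbb R^3$. The classical Hardy inequality $\int g^2|s|^{-2}ds\le4\int|\nabla_sg|^2ds$ then gives the bound.

Finally, (10) excludes a sequence with $f_l\to1$ a.e. and $\mathcal E(f_l)\to0$. ∎

**Lemma 11.** If some adapted chart at $p$ is attracting, then $p$ lies in the support of the law of $X_\infty$.

*Proof.* The limit exists by Lemma 10 and Proposition 9. Suppose $p$ is outside the support. Choose a smooth $\chi:M\to[0,1]$, equal to $1$ on an open neighbourhood $O$ of $p$, with $\chi(X_\infty)=0$ almost surely. This then holds from every starting point.

Put $f_l(x)=\chi(x)-\mathbb E_x\chi(Y_{\tau_l})$. Then $f_l\in H_0^1(D_l)$, $|f_l|\le1$, and $f_l\to\chi$ pointwise on $N$. Moreover, $f_l$ is $\mathcal E$-harmonic in $D_l\cap O$. So for Lipschitz $\eta$ supported in $O$,
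$$\mathcal E(\eta f_l)=\mathcal E(f_l,\eta^2f_l)+\int f_l^2|\nabla\eta|^2d\mu=\int f_l^2|\nabla\eta|^2d\mu .$$

The measure $\mu(O)$ may be infinite, so we use (5) to bound the right side. Choose $\theta\in(0,1)$ with $\theta(\beta+2\delta)\ge\beta$. Take $\eta=\eta_0^{1/(1-\theta)}$, where $\eta_0$ is a smooth cutoff supported in $O$ and equal to $1$ near $p$. Then $|\nabla\eta|\le C\eta^\theta$. Using $|f_l|\le1$, Hölder's inequality and (5), we get
$$\mathcal E(\eta f_l)\le C\int_N\big(\eta^2f_l^2U^{-\beta-2\delta}\big)^\theta dx\le C'\,\mathcal E(\eta f_l)^\theta .$$
So $\mathcal E(\eta f_l)$ is bounded, and by (5) the sequence $\eta f_l$ is bounded in $\mathcal F$. Its pointwise limit $\eta$ therefore belongs to $\mathcal F$.

Apply (10) to $\eta$, on a neighbourhood of $p$ where $\eta=1$. This gives $\mu(B)=0$, a contradiction. ∎

**Lemma 12.** Suppose $X$ is transient and $p\in S_j\setminus W_j$. Then $\mathbb P_x(X_\infty\in S_j\cap O')=0$ for some neighbourhood $O'$ of $p$ and all $x\in N$.

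*Proof.* Take $O$ as in (4). Let $\chi$ be a smooth cutoff supported in $O$ and equal to $1$ on an open neighbourhood $O'$ of $p$. We may assume $|v|<1/e$ on $O$. Put
$$\varphi_l=\chi\cdot\min\Big\{1,\Big(\frac{\log\log(1/|v|)}l-1\Big)^+\Big\}.$$
This function is Lipschitz, and equals $1$ on an open set $G_l\supset S_j\cap O'$. Sum (4) over the shells $e^{-i-1}\le|v|<e^{-i}$:
$$\mathcal E_1(\varphi_l)\le o(1)+C\sum_{e^l-1\le i\le e^{2l}}\frac{e^{2i}}{l^2i^2}\cdot ie^{-2i}\le o(1)+\frac Cl\longrightarrow0 .$$

Let $G\Subset G_l\cap N$ be open, and let $T_G$ be its hitting time by $Y$. The function $e_G(x)=\mathbb E_xe^{-T_G}$ is the $1$-equilibrium potential of $G$ [11, §§2.1, 4.2]. That is, $e_G\in\mathcal F$, $e_G=1$ on $G$, and $\mathcal E_1(e_G,f)=0$ for every $f\in\mathcal F$ vanishing on $G$.

The function $f=(e_G-\varphi_l)^+$ vanishes on $G$. It belongs to $\mathcal F$, as one sees by approximating $e_G$ in $C_c^\infty(N)$ and using $\varphi_l\ge0$. Hence
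$$\mathcal E_1(f)=\mathcal E_1(e_G-\varphi_l,f)=-\mathcal E_1(\varphi_l,f),$$
so $\mathcal E_1(f)\le\mathcal E_1(\varphi_l)$. Since $0\le e_G\le\varphi_l+f$, we obtain $\|e_G\|_{L^2(\mu)}\le2\,\mathcal E_1(\varphi_l)^{1/2}$.

If $X_\infty\in S_j\cap O'$, then $Y$ enters $G_l\cap N$ before $\zeta$. Let $G\uparrow G_l\cap N$, and then let $l\to\infty$. This gives
$$\mathbb E_x\big[e^{-\zeta};\,X_\infty\in S_j\cap O'\big]=0\qquad\text{for a.e. }x .$$
Since $\zeta<\infty$, the event is null for almost every $x$, and hence for every $x$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Put $\mathcal A=\bigcup_j(S_j\cap W_j)$. We first show that $\Sigma_\beta=\overline{\mathcal A}$.

If an open set $O$ meets $S_j\cap W_j$, then $\mathcal H^j(W_j\cap O)>0$, because $S_j\cap W_j$ is open in $S_j$. Conversely, suppose $\mathcal H^j(W_j\cap O)>0$. Then $W_j\cap O$ meets some $S_{j'}$ with $j'\ge j$. Since $W_j\subset W_{j'}$, the set $O$ meets $\mathcal A$.

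Suppose $\mathcal A\ne\emptyset$. By Lemmas 7 and 10, $X$ is transient. Proposition 9 gives convergence and the two estimates. By Lemma 11, the support of the limit contains $\overline{\mathcal A}$. By Lemma 12 and a countable covering, $X_\infty\in\mathcal A$ almost surely. This proves part 1.

Suppose $\mathcal A=\emptyset$. If $X$ were transient, Proposition 9 and Lemma 12 would again give $X_\infty\in\mathcal A$, which is impossible. So $X$ is recurrent.

By (2), (3) and compactness of $\partial N$, the integral $\int_NU^{-s}dx$ is finite if and only if $h_i+1>sk_i$ for every index in every adapted chart. This proves the formula for $\lambda$ in Theorem 2. It also shows that $\nu(N)<\infty$ if and only if $\beta<\lambda-1$, and part 2 follows. ∎

**Proof of Theorem 2.** By Theorem 1 and Lemma 7, $X$ converges if some adapted chart is attracting, and is recurrent otherwise.

If $\beta>\beta_c$, some chart satisfies (A2). If $\beta<\beta_c$, then $a_i>2n_i$ for all indices in all charts, so no chart is attracting.

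Since $k_i\ge2n_i$, we have $\beta_c\ge\lambda-1$. Next take an index attaining $\lambda$. For $\beta>\lambda-2/k_i$ it has $a_i<2$, so $X$ is transient by Lemma 10. Thus $\beta_c\le\lambda-2/k_i<\lambda$.

Let $\beta=\beta_c$. Condition (A2) fails by the definition of $\beta_c$, and (A1) fails because $\beta_c<\lambda$. Every index attaining $\beta_c$ has $2n_i=a_i>0$. So (A3) holds in some chart exactly when $\kappa\ge3$. This proves the table.

By Lemma 7, $\mathcal A$ is a union of connected components of the sets $S_j$. Its closure is therefore subanalytic. The sets $W_j$ increase with $\beta$, because $U$ is bounded. Finally, conditions (A1)–(A3) change only at the finitely many rationals $(h_i+1)/k_i$ and $(h_i+1-2n_i)/k_i$. ∎

**Proof of Corollary 3.** Let $\beta\ge0$ and $p\in\partial N$. We use two volume bounds.

- If $\partial N$ is a hypersurface near $p$, then $N$ contains one of its two sides. So $\mu(B(p,r))\ge C^{-1}r^m$, and $p\in W_{m-1}$. The same holds at nearby points of $\partial N$, so $p\in\Sigma_\beta$.
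- If $p$ is not a limit of such points, then $\partial N$ has dimension at most $m-2$ near $p$. It does not disconnect small balls around $p$, so $N$ has full measure in them. Since $U\le C\operatorname{dist}(\cdot,p)^2$, we get $\mu(B(p,r))\ge C^{-1}r^{m-2\beta}$. Hence $p\in W_j$ whenever $2\beta>m-j-2$.

If $\dim\partial N=m-1$, the first bound gives $\Sigma_\beta\ne\emptyset$. Otherwise $M\setminus\partial N$ is connected, so $Z=\partial N$. The second bound with $j=m-c$ then gives $\Sigma_\beta\neq\emptyset$. If $\beta>m/2-1$, the first bound and the second with $j=0$ give $\Sigma_\beta=\partial N$. ∎

**Proof of Corollary 4.** We use the polar decomposition of [1]. Cover the Morse–Bott points by countably many small Fermi charts $(u,v)$, and write $v=r\theta$ with $\theta\in S^{c-1}$. Put
$$\Psi_u(\theta)=\langle\theta,A_u\theta\rangle,\qquad \mathcal G_uF=\tfrac12\Psi_u^{1+\beta}\operatorname{div}_\theta(\Psi_u^{-\beta}\nabla_\theta F),\qquad b=\beta+1-\tfrac c2 .$$
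In these coordinates $U=\frac12\langle v,A_uv\rangle+O(r^3)$, and the normal block of the inverse metric is $\mathrm{Id}+O(r)$. For smooth $F$ on the sphere, the function $\Phi=\log r+F(\theta)$ therefore satisfies
$$L\Phi=-b\,\Psi_u+\mathcal G_uF+O(r),\qquad U|\nabla\Phi|^2\le C.$$
On the event that $X$ eventually stays in the chart, the martingale part of $\Phi(X_t)$ is almost surely $o(t)$. This holds simultaneously for all the charts and for a countable $C^2$-dense family of functions $F$.

Fix such a path, converging to a Morse–Bott point $p$. We have $\int(\Psi_p-\Lambda(A_p))\Psi_p^{-1-\beta}d\theta=0$. So the elliptic equation
$$\mathcal G_pF=b\,(\Psi_p-\Lambda(A_p))$$
has a smooth solution on the sphere. Approximate it in $C^2$ by members of the countable family, and apply Itô's formula. This gives $t^{-1}\log r(X_t)\to-b\,\Lambda(A_p)$. Since $U\asymp r^2$, the stated limit follows.

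Finally, $p\in\Sigma_\beta$ almost surely. The local volume computation of Example (a) then forces $b>0$. ∎

## 7. Scope

The results concern continuous time, isotropic noise and a known minimal value, as in [1]. Reversibility is used throughout, so the conjecture of [4] for general mini-batch noise is not settled here. At singular limit points, the polynomial bound on $U(X_t)$ is proved in probability, and its exponent is not optimized.
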